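\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\les}{\leqslant}
\newcommand{\g}{\geqslant}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbf{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Majorana condition and Bogoliubov symmetry]{On the Majorana condition and the Bogoliubov symmetry of nonlinear Dirac systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
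A short proof is given of the theorems of Candy and Herr on global
existence and scattering for the Soler model and the
Dirac-Klein-Gordon system with large, approximately Majorana data. A
symmetry of the equations makes the spinor small, and a large scalar
field is handled by factorising one linear operator.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix masses $m,M\g0$. We consider the Soler model
\begin{equation}\label{eq:soler}
-i\gamma^\mu\p_\mu\psi+M\psi=(\overline\psi\psi)\psi
\end{equation}
and the Dirac-Klein-Gordon system
\begin{equation}\label{eq:dkg}
\begin{split}
-i\gamma^\mu\p_\mu\psi+M\psi&=\phi\psi,\\
(\p_t^2-\Delta+m^2)\phi&=\overline\psi\psi,
\end{split}
\end{equation}
with unknowns $\psi:\RR^{1+3}\to\CC^4$ and $\phi:\RR^{1+3}\to\RR$. The
index $\mu$ is summed from $0$ to $3$, with $\p_0=\p_t$, and in terms of
the Pauli matrices
\[
\gamma^0=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
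\gamma^j=\begin{pmatrix}0&\sigma^j\\-\sigma^j&0\end{pmatrix}.
\]
We write $\psi^*$ for the complex conjugate, $\psi^\dagger$ for its
transpose, and $\overline\psi=\psi^\dagger\gamma^0$.

Small solutions of low regularity are known to be global and to
scatter, see \cite{BH15,BC16} for \eqref{eq:soler} and
\cite{BH17,CHtrans} for \eqref{eq:dkg}. Large solutions can be obtained
from the condition
\begin{equation}\label{eq:maj}
\psi+z\gamma^2\psi^*=0,\qquad |z|=1,
\end{equation}
which goes back to Majorana \cite{Maj37}. Chadam and Glassey
\cite{CG74} found that it persists in time and forces
$\overline\psi\psi=0$, see also \cite{OY04}. Data which satisfy
\eqref{eq:maj} up to a small error were treated by Bachelot
\cite{Ba89a,Ba89b} for smooth decaying fields and, in the case of
\eqref{eq:soler}, by D'Ancona and Okamoto \cite{DO17} in $H^1$ with
angular regularity. Candy and Herr \cite{CHmaj} reached the regularity
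of the small data theory. Their method has since been used for related
equations, see \cite[Section 6]{CHL22} and \cite[Remark 1.3]{CHlim}. A
different source of large solutions, the non-relativistic limit, is
studied in \cite{CHN26}.

In this note we give a simpler proof of the two main theorems of
\cite{CHmaj}. The first concerns the Soler model.

\begin{theorem}\label{thm:soler}
Let $M\g0$ and $z\in\CC$ with $|z|=1$. To every $A\g1$ there
corresponds $\epsilon>0$ such that \eqref{eq:soler} is globally
well-posed for data with
\[
\|\psi(0)\|_{H^1}\les A,\qquad
\|\psi(0)+z\gamma^2\psi^*(0)\|_{H^1}\les\epsilon,
\]
and the solutions scatter in $H^1(\RR^3)$ as $t\to\pm\infty$.
\end{theorem}

As in \cite{CHmaj}, one can take $\epsilon=cA^{-1}$. The proof there
splits $\psi$ into two Majorana components, one small and one large,
and solves a doubled system in a weighted norm. We multiply the small
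component by a large number and divide the large component by the same
number. This maps solutions to solutions and makes the data small. Thus
Theorem \ref{thm:soler} follows from the statement of the small data
theorem, with no further estimate or iteration.

The transformation itself is not new. It belongs to the Bogoliubov
$\mathrm{SU}(1,1)$ symmetry found by Galindo \cite{Ga77}, who related
it to the conservation law of Chadam and Glassey. Boussa\"id and Comech
\cite{BoCo18} describe this symmetry and apply it to solitary waves. We
are not aware of an earlier use of it to reduce the above problem to
small data.

The second theorem is stated in the spaces $H^s_\sigma(\RR^3)$ with norm
\[
\|f\|_{H^s_\sigma}=\|(1-\Delta_{\mathbb S^2})^{\frac\sigma2}f\|_{H^s}.
\]

\begin{theorem}\label{thm:dkg}
Let $z\in\CC$ with $|z|=1$, and assume that
\begin{equation}\label{eq:range}
s>0=\sigma,\ \ 2M>m>0,\qquad\text{or}\qquad \sigma>0=s,\ \ M,m>0.
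\end{equation}
To every $A\g1$ there corresponds $\epsilon>0$ such that \eqref{eq:dkg}
is globally well-posed for data with
\[
\max\Big\{\|\psi(0)\|_{H^s_\sigma},\ \|\phi(0)\|_{H^{s+\frac12}_\sigma},\
\|\p_t\phi(0)\|_{H^{s-\frac12}_\sigma}\Big\}\les A
\]
and
\[
\|\psi(0)+z\gamma^2\psi^*(0)\|_{H^s_\sigma}\les\epsilon,
\]
and the solutions scatter in these spaces as $t\to\pm\infty$.
\end{theorem}

We also recover the threshold $\epsilon=c\exp(-A^\gamma)$ of
\cite{CHmaj}. Here the symmetry makes $\psi$ small but leaves $\phi$
large. Following \cite{CHmaj}, we cut the time axis into intervals on
which the free scalar wave is small in an $L^4$ type norm. In
\cite{CHmaj} a nonlinear system with three unknowns is solved on each
interval, and the growth of all three is tracked by induction. We use
the intervals only to write one linear Volterra operator as a product
of invertible factors, as one does for a block triangular matrix. What
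remains is a single cubic equation with small data.

Two published results are used without proof: the small data theorem
for \eqref{eq:soler} (Theorem \ref{thm:small}), and the function spaces
and bilinear estimates of \cite{CHcond} (Proposition \ref{prop:spaces}).
Neither involves the Majorana condition. The proof in \cite{CHmaj}
imports its harmonic analysis from the same sources, and we do not
claim to simplify those. None of the results proved in \cite{CHmaj} is
used.

\subsection*{Organisation of the paper}
Section \ref{sec:red} describes the symmetry. Theorem \ref{thm:soler}
is deduced in Section \ref{sec:cd} and Theorem \ref{thm:dkg} in Section
\ref{sec:dkg}. Each of these two sections specifies the class in which
the solution is unique.

\section{Reduction to small spinors}\label{sec:red}

Fix $z$ with $|z|=1$. For $\lambda>0$ we define real-linear maps of
$\CC^4$ by
\[
Jv=z\gamma^2v^*,\qquad Q_\pm=\tfrac12(I\pm J),\qquad
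S_\lambda=\lambda Q_++\lambda^{-1}Q_-,
\]
and let them act pointwise on spinor fields. The free Dirac group is
$\mc U_M(t)=e^{-it\mc H}$, where
$\mc H=-i\gamma^0\gamma^j\p_j+M\gamma^0$. The next lemma is the part of
Galindo's symmetry that we need.

\begin{lemma}\label{lem:sym}
The map $S_\lambda$ has inverse $S_{1/\lambda}$, commutes with each
$i\gamma^\mu$, and satisfies
$\overline{S_\lambda v}\,S_\lambda v=\overline vv$. In particular, it
commutes with $\mc U_M(t)$, and the maps $\psi\mapsto S_\lambda\psi$ and
$(\psi,\phi)\mapsto(S_\lambda\psi,\phi)$ preserve solutions of
\eqref{eq:soler} and \eqref{eq:dkg}, respectively.
\end{lemma}

\begin{proof}
The matrix $\gamma^2$ is unitary and purely imaginary, and its square
is $-I$. The other three Dirac matrices are real and anticommute with
it. Hence
\begin{equation}\label{eq:J}
J^2=I,\qquad |Jv|=|v|,\qquad J\gamma^\mu=-\gamma^\mu J,\qquad Ji=-iJ.
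\end{equation}
It follows that $Q_\pm$ are complementary orthogonal projections for
the real inner product $\lr{v,w}=\Re(v^\dagger w)$, that they commute
with $i\gamma^\mu$, and that $\gamma^0Q_\pm=Q_\mp\gamma^0$. So
$S_\lambda$ is symmetric, has inverse $S_{1/\lambda}$, commutes with
$i\gamma^\mu$, and
\[
\overline{S_\lambda v}\,S_\lambda v
=\lr{S_\lambda v,\gamma^0S_\lambda v}
=\lr{S_\lambda v,S_{1/\lambda}\gamma^0v}
=\lr{v,\gamma^0v}=\overline vv.
\]
The remaining claims hold because $S_\lambda$ also commutes with
derivatives and with multiplication by real functions.
\end{proof}

\begin{lemma}\label{lem:small}
Each $S_\lambda$ is a bounded real-linear automorphism of $H^s_\sigma$.
If $A,\delta>0$ and $\lambda=2A/\delta$, then
\[
\|f\|_{H^s_\sigma}\les A,\quad
\|f+z\gamma^2f^*\|_{H^s_\sigma}\les\frac{\delta^2}{4A}
\qquad\Longrightarrow\qquad
\|S_\lambda f\|_{H^s_\sigma}<\delta.
\]
\end{lemma}

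\begin{proof}
Complex conjugation and constant unitary matrices preserve the norm, so
$Q_\pm$ have norm at most one. This gives the first claim, and also
\[
\|S_\lambda f\|_{H^s_\sigma}
\les\frac\lambda2\|f+Jf\|_{H^s_\sigma}+\frac1\lambda\|f\|_{H^s_\sigma}
\les\frac\delta4+\frac\delta2.\qedhere
\]
\end{proof}

\section{Cubic Dirac equation}\label{sec:cd}

We call a solution $\psi\in C(\RR,H^1)$ of \eqref{eq:soler}
\emph{strong} if, on each compact time interval, it is a uniform limit
in $H^1$ of smooth solutions. The small data theorem is due to Bejenaru
and Herr \cite[Theorem 1.1]{BH15} for $M>0$, and to Bournaveas and
Candy \cite[Theorem 1.1 and Remark 1.4]{BC16} for $M=0$. See also
\cite[Theorem 1.1]{CHlim}, where persistence of regularity is stated
for all masses.

\begin{theorem}\label{thm:small}
Let $M\g0$. There is $\delta>0$ such that for $\|f\|_{H^1}<\delta$
equation \eqref{eq:soler} has a unique strong solution
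$\Psi[f]\in C(\RR,H^1)$ with initial value $f$. It depends continuously
on $f$, and $\mc U_M(-t)\Psi[f](t)$ converges in $H^1$ as
$t\to\pm\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:soler}]
With this $\delta$, put $\epsilon=\delta^2/(4A)$ and
$\lambda=2A/\delta$. Lemma \ref{lem:small} gives
$\|S_\lambda\psi(0)\|_{H^1}<\delta$, so by Lemma \ref{lem:sym}
\[
\psi=S_{1/\lambda}\Psi[S_\lambda\psi(0)]
\]
is a global strong solution with the prescribed data. It is unique,
since $S_\lambda$ maps any strong solution with these data to a strong
solution with data $S_\lambda\psi(0)$. It depends continuously on
$\psi(0)$, since $\lambda$ is the same for all the data in question.
Finally,
\[
\mc U_M(-t)\psi(t)=S_{1/\lambda}\,\mc U_M(-t)\Psi[S_\lambda\psi(0)](t)
\]
converges in $H^1$ as $t\to\pm\infty$.
\end{proof}

\section{The Dirac-Klein-Gordon system}\label{sec:dkg}

We assume \eqref{eq:range} and work on $\RR_+=[0,\infty)$. Constants
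may depend on $s,\sigma,m,M$. Let $\lr\nabla_m=(m^2-\Delta)^{1/2}$,
$\lr\nabla=\lr\nabla_1$ and $\mc U^+_m(t)=e^{-it\lr\nabla_m}$. In the
unknowns $\psi$ and $u=\phi+i\lr\nabla_m^{-1}\p_t\phi$, with initial
values $f$ and $g$, the system \eqref{eq:dkg} reads
\begin{equation}\label{eq:duh}
\psi=\mc U_Mf+\mc I_1(u,\psi),\qquad u=\mc U^+_mg+\mc I_2(\psi,\psi),
\end{equation}
where the real-bilinear maps $\mc I_1,\mc I_2$ are
\begin{align*}
\mc I_1(u,\psi)(t)&=\int_0^t\mc U_M(t-t')\,i\gamma^0\big(\Re(u)\psi\big)(t')\,dt',\\
\mc I_2(\psi,\varphi)(t)&=i\int_0^t\mc U^+_m(t-t')\lr\nabla_m^{-1}
\big(\overline\psi\varphi\big)(t')\,dt'.
\end{align*}
As $\overline\psi\psi$ is real, one returns to \eqref{eq:dkg} through
$\phi=\Re u$ and $\p_t\phi=\lr\nabla_m\Im u$.

We write $\F^r$ and $\V^r$ for the Banach spaces
$\F^{r,\sigma}_M(\RR_+)$ and $\V^{r+\frac12,\sigma}_{+,m}(\RR_+)$ of
\cite[Section 2]{CHcond}. All their properties that we need are listed
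in Proposition \ref{prop:spaces}. In view of Section \ref{sec:red}, the
main task is to treat a small spinor and a large scalar field.

\begin{theorem}\label{thm:red}
There are $C,\kappa>0$ with the following property. If $B\g1$ and
\[
\|f\|_{H^s_\sigma}\les\delta(B):=\exp(-CB^\kappa),\qquad
\|g\|_{H^{s+\frac12}_\sigma}\les B,
\]
then \eqref{eq:duh} has exactly one solution
$(\psi,u)\in\F^s\times\V^s$, and it is a Lipschitz function of $(f,g)$.
In $H^s_\sigma\times H^{s+\frac12}_\sigma$ the solution is continuous in
time and scatters as $t\to\infty$.
\end{theorem}

To state the estimates, let $H_N$, $N=1,2,4,\dots$, be the smooth
localisations to spherical harmonics of degree about $N$, and set
\[
\|u\|_\D=
\begin{cases}
\|u\|_{L^4(\RR_+\times\RR^3)},&\sigma=0,\\[2pt]
\big(\sum_NN^{2\sigma}\|H_Nu\|_{L^4(\RR_+\times\RR^3)}^2\big)^{1/2},&\sigma>0.
\end{cases}
\]
If $s=0$ let $s_0=0$, and otherwise fix a sufficiently small
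$s_0\in(0,s]$. From now on $I$ denotes an interval
$[a,b)\subset\RR_+$, where $b=\infty$ is allowed. Parts (i)--(iv) below
are taken from \cite[Section 2]{CHcond}, and part (v) from
\cite[Theorem 3.2]{CHcond}.

\begin{proposition}\label{prop:spaces}
Let $r\in\{s_0,s\}$.
\begin{enumerate}
\item The norms of $\F^r$ and $\V^r$ increase with $r$, and control
those of $L^\infty_tH^r_\sigma$ and $L^\infty_tH^{r+\frac12}_\sigma$,
respectively. In these Sobolev spaces, $\psi\in\F^r$ and $u\in\V^r$ are
right continuous with left limits, and $\mc U_M(-t)\psi(t)$ and
$\mc U^+_m(-t)u(t)$ converge as $t\to\infty$.

\item The maps $\mc U_M:H^r_\sigma\to\F^r$ and
$\mc U^+_m:H^{r+\frac12}_\sigma\to\V^r$ are bounded. Multiplication by
$\ind_I(t)$ is bounded on $\F^r$ and on $\V^r$, uniformly in $I$.

\item We have $\|u\|_\D\lesssim\|u\|_{\V^{s_0}}$ and
$\|\lr\nabla^{-\frac12}\psi\|_\D\lesssim\|\psi\|_{\F^{s_0}}$.

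\item With $\Pi_\pm=\frac12(1\pm\lr\nabla_M^{-1}\mc H)$, the norm of
$\F^r$ has the form $\|\Pi_+\psi\|+\|(\Pi_-\psi)^*\|$ for a norm
$\|\cdot\|$ which is invariant under constant unitary matrices.

\item There is $\theta\in(0,1)$ such that, with the abbreviations
\[
[u]=\|u\|_\D^\theta\|u\|_{\V^{s_0}}^{1-\theta},\qquad
[\psi]=\|\lr\nabla^{-\frac12}\psi\|_\D^\theta\|\psi\|_{\F^{s_0}}^{1-\theta}
\]
for scalars and spinors respectively,
\begin{gather}
\|\mc I_1(u,\psi)\|_{\F^{s_0}}\lesssim[u][\psi],\qquad
\|\mc I_2(\psi,\varphi)\|_{\V^{s_0}}\lesssim[\psi][\varphi],\label{eq:low}\\
\begin{split}
\|\mc I_1(u,\psi)\|_{\F^s}&\lesssim[u]\|\psi\|_{\F^s}+\|u\|_{\V^s}[\psi],\\
\|\mc I_2(\psi,\varphi)\|_{\V^s}&\lesssim[\psi]\|\varphi\|_{\F^s}+\|\psi\|_{\F^s}[\varphi].
\end{split}\label{eq:high}
\end{gather}
\end{enumerate}
\end{proposition}

By (iii) we have $[u]\lesssim\|u\|_{\V^{s_0}}$ and
$[\psi]\lesssim\|\psi\|_{\F^{s_0}}$. In particular
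$\mc I_1:\V^s\times\F^s\to\F^s$ and $\mc I_2:\F^s\times\F^s\to\V^s$ are
bounded. We first solve the linear Dirac equation with a large
potential.

\begin{lemma}\label{lem:lin}
Let $B\g1$ and $\|u\|_{\V^s}\les B$, and put $K\psi=\mc I_1(u,\psi)$.
Then $1-K$ is invertible on $\F^s$, and
$\|(1-K)^{-1}\|\les\exp(C_0B^{4/\theta})$ for a constant $C_0$.
\end{lemma}

\begin{proof}
Let $\eta>0$. The norm $\|\ind_Iu\|_\D$ is continuous in the endpoints
of $I$ by dominated convergence, and for disjoint intervals Minkowski's
inequality gives
$\sum_j\|\ind_{I_j}u\|_\D^4\les\|u\|_\D^4\lesssim B^4$. Starting from
$t=0$, we cut off intervals on which this norm equals $\eta$, until it
is at most $\eta$ on the remaining half-line. This divides $\RR_+$ into
consecutive intervals $I_1,\dots,I_n$ with
\[
\|\ind_{I_j}u\|_\D\les\eta,\qquad n\lesssim1+(B/\eta)^4.
\]
Put $K_j\psi=\mc I_1(\ind_{I_j}u,\psi)$. This function vanishes before
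$I_j$ and depends only on the restriction of $\psi$ to $I_j$. Therefore
$K_jK_k=0$ for $j<k$, and
\begin{equation}\label{eq:fact}
1-K=(1-K_1)(1-K_2)\cdots(1-K_n).
\end{equation}

By (ii), (iii) and (v), there is a constant $C_1\g1$ such that
\begin{align*}
\|K_j\psi\|_{\F^{s_0}}&\les C_1\eta^\theta B^{1-\theta}\|\psi\|_{\F^{s_0}},\\
\|K_j\psi\|_{\F^s}&\les C_1\eta^\theta B^{1-\theta}\|\psi\|_{\F^s}
+C_1B\|\psi\|_{\F^{s_0}}.
\end{align*}
Choose $\eta$ so that $C_1\eta^\theta B^{1-\theta}=\frac14$. Then
$n\lesssim B^{4/\theta}$, and each $K_j$ has norm at most $\frac12$ with
respect to the equivalent norm $\|\psi\|_{\F^s}+4C_1B\|\psi\|_{\F^{s_0}}$
on $\F^s$. In this norm each factor in \eqref{eq:fact} has an inverse
bounded by $2$. In the original norm we obtain
$\|(1-K)^{-1}\|\les(1+4C_1B)2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
By (ii) and Lemma \ref{lem:lin}, the operator
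$R=(1-\mc I_1(\mc U^+_mg,\cdot))^{-1}$ on $\F^s$ has norm at most
$L=\exp(C_2B^\kappa)$, where $\kappa=4/\theta$. Substituting the second
equation of \eqref{eq:duh} into the first, we are left with
\begin{equation}\label{eq:cubic}
\psi=R\big(\mc U_Mf+\mc N(\psi)\big),\qquad
\mc N(\psi):=\mc I_1\big(\mc I_2(\psi,\psi),\psi\big).
\end{equation}
Since $\mc N$ comes from a bounded trilinear map, it has Lipschitz
constant at most $C_3\rho^2$ on the ball $\|\psi\|_{\F^s}\les\rho$. Take
$\rho=(2C_3L)^{-1/2}$, so that $R\mc N$ has Lipschitz constant at most
$\frac12$ there. If the constant $C$ in $\delta(B)$ is large enough,
then $\|R\,\mc U_Mf\|_{\F^s}\les\rho/2$. The contraction principle now
gives a solution $\psi$ of \eqref{eq:cubic} in this ball, and we set
$u=\mc U^+_mg+\mc I_2(\psi,\psi)$.

If $\psi'$ is obtained in the same way from $(f',g')$, then
\[
\psi-\psi'=R\Big(\mc U_M(f-f')+\mc I_1\big(\mc U^+_m(g-g'),\psi'\big)
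+\mc N(\psi)-\mc N(\psi')\Big).
\]
The terms with $\mc N$ contribute at most
$\frac12\|\psi-\psi'\|_{\F^s}$, so $\psi$, and hence $u$, is Lipschitz
in the data. Scattering is contained in (i). The products
$\Re(u)\psi$ and $\overline\psi\psi$ lie in $L^\infty_tL^1_x$, so the
solution is continuous with values in $H^{-2}$. Its one-sided limits in
(i) therefore agree, which proves continuity in time.

For uniqueness, suppose that two solutions $(\psi,u)$ and $(\psi',u')$
in $\F^s\times\V^s$ have the same data and agree on $[0,T)$, where
$0\les T<\infty$. With $I=[T,T+h)$, the differences
$w=\ind_I(\psi-\psi')$ and $v=\ind_I(u-u')$ satisfy
\[
w=\ind_I\big(\mc I_1(\ind_Iu,w)+\mc I_1(v,\ind_I\psi')\big),\qquad
v=\ind_I\big(\mc I_2(\ind_I\psi,w)+\mc I_2(w,\ind_I\psi')\big).
\]
Hence \eqref{eq:low} gives
\[
\|w\|_{\F^{s_0}}+\|v\|_{\V^{s_0}}\lesssim
\big([\ind_Iu]+[\ind_I\psi]+[\ind_I\psi']\big)
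\big(\|w\|_{\F^{s_0}}+\|v\|_{\V^{s_0}}\big).
\]
The first factor tends to zero with $h$, by (ii), (iii) and dominated
convergence. So the solutions agree beyond $T$, and consequently on all
of $\RR_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dkg}]
The function $g=\phi(0)+i\lr\nabla_m^{-1}\p_t\phi(0)$ has norm at most
$B=C_4A$ in $H^{s+\frac12}_\sigma$, for a constant $C_4\g1$. Put
\[
\epsilon=\frac{\delta(B)^2}{4A},\qquad \lambda=\frac{2A}{\delta(B)}.
\]
For any $\gamma>\kappa$ we then have $\epsilon\g c\exp(-A^\gamma)$ with
$c>0$ independent of $A$. By Lemma \ref{lem:small}, Theorem
\ref{thm:red} applies to the data $(S_\lambda\psi(0),g)$ and yields a
solution $(\widetilde\psi,u)$. By Lemma \ref{lem:sym}, the pair
$(S_{1/\lambda}\widetilde\psi,u)$ solves \eqref{eq:duh} with data
$(\psi(0),g)$, is continuous in time, and scatters.

From \eqref{eq:J} we get $J\mc H=-\mc HJ$, hence $J\Pi_\pm=\Pi_\mp J$.
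Thus $J$ exchanges the two terms of the norm in (iv), and $S_\lambda$ is
a bounded automorphism of $\F^s$. Uniqueness in $\F^s\times\V^s$ and
Lipschitz dependence on the data therefore carry over as well.

For negative times we apply Theorem \ref{thm:red} after the time
reversal
\[
(\widetilde\psi,\phi)(t)\mapsto
(\gamma^1\gamma^3\widetilde\psi^*,\phi)(-t),
\]
which preserves \eqref{eq:dkg} and the norms of the data.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba89a} A.~Bachelot, \emph{Global existence of large amplitude
solutions for Dirac-Klein-Gordon systems in Minkowski space}, Nonlinear
hyperbolic problems (Bordeaux, 1988), Lecture Notes in Math. 1402,
Springer, 1989, 99--113.

\bibitem{Ba89b} A.~Bachelot, \emph{Global existence of large amplitude
solutions for nonlinear massless Dirac equation}, Portugal. Math.
\textbf{46} (1989), 455--473.

\bibitem{BH15} I.~Bejenaru and S.~Herr, \emph{The cubic Dirac equation:
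small initial data in $H^1(\RR^3)$}, Comm. Math. Phys. \textbf{335}
(2015), 43--82.

\bibitem{BH17} I.~Bejenaru and S.~Herr, \emph{On global well-posedness
and scattering for the massive Dirac-Klein-Gordon system}, J. Eur.
Math. Soc. \textbf{19} (2017), 2445--2467.

\bibitem{BC16} N.~Bournaveas and T.~Candy, \emph{Global well-posedness
for the massless cubic Dirac equation}, Int. Math. Res. Not. (2016),
no.~22, 6735--6828. Numbering as in arXiv:1407.0655.

\bibitem{BoCo18} N.~Boussa\"id and A.~Comech, \emph{Spectral stability
of bi-frequency solitary waves in Soler and Dirac-Klein-Gordon models},
Commun. Pure Appl. Anal. \textbf{17} (2018), 1331--1347.

\bibitem{CHcond} T.~Candy and S.~Herr, \emph{Conditional large initial
data scattering results for the Dirac-Klein-Gordon system}, Forum Math.
Sigma \textbf{6} (2018), e9. Numbering as in arXiv:1709.09556.

\bibitem{CHmaj} T.~Candy and S.~Herr, \emph{On the Majorana condition
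for nonlinear Dirac systems}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{35} (2018), 1707--1717.

\bibitem{CHtrans} T.~Candy and S.~Herr, \emph{Transference of bilinear
restriction estimates to quadratic variation norms and the
Dirac-Klein-Gordon system}, Anal. PDE \textbf{11} (2018), 1171--1240.

\bibitem{CHlim} T.~Candy and S.~Herr, \emph{The massless and the
non-relativistic limit for the cubic Dirac equation}, arXiv:2308.12057.

\bibitem{CHN26} T.~Candy, S.~Herr, and K.~Nakanishi, \emph{Global
existence and scattering of large solutions of the cubic Dirac
equation}, arXiv:2611.27672.

\bibitem{CG74} J.~M.~Chadam and R.~T.~Glassey, \emph{On certain global
solutions of the Cauchy problem for the (classical) coupled
Klein-Gordon-Dirac equations in one and three space dimensions}, Arch.
Rational Mech. Anal. \textbf{54} (1974), 223--237.

\bibitem{CHL22} Y.~Cho, S.~Hong, and K.~Lee, \emph{Conditional
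large-data global well-posedness of Dirac equation with Hartree-type
nonlinearity}, arXiv:2203.16938.

\bibitem{DO17} P.~D'Ancona and M.~Okamoto, \emph{On the cubic Dirac
equation with potential and the Lochak-Majorana condition},
arXiv:1706.06479.

\bibitem{Ga77} A.~Galindo, \emph{A remarkable invariance of classical
Dirac Lagrangians}, Lett. Nuovo Cimento \textbf{20} (1977), 210--212.

\bibitem{Maj37} E.~Majorana, \emph{Teoria simmetrica dell'elettrone e
del positrone}, Nuovo Cimento \textbf{14} (1937), 171--184.

\bibitem{OY04} T.~Ozawa and K.~Yamauchi, \emph{Structure of Dirac
matrices and invariants for nonlinear Dirac equations}, Differential
Integral Equations \textbf{17} (2004), 971--982.

\end{thebibliography}
\end{document}
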